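\documentclass[runningheads]{llncs}

\usepackage[T1]{fontenc}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{enumerate}
\usepackage{cite}

\newcommand{\xR}{\mathcal{R}}
\newcommand{\xS}{\mathcal{S}}
\newcommand{\toR}{\to_{\xR}}
\newcommand{\toS}{\to_{\xS}}
\newcommand{\fromR}{\leftarrow_{\xR}}
\newcommand{\parR}{\rightrightarrows_{\xR}}
\newcommand{\parS}{\rightrightarrows_{\xS}}
\newcommand{\ov}[1]{\overline{#1}}
\newcommand{\shut}{\mathrm{shut}}
\newcommand{\open}{\mathrm{open}}
\newcommand{\cell}{\mathrm{cell}}

\begin{document}

\title{Critical Pairs That Are Parallel Closed in Either Direction
Do Not Guarantee Commutation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\titlerunning{Parallel Closedness in Either Direction and Commutation}

\institute{}

\maketitle

\begin{abstract}
By theorems of Huet and Toyama, left-linear term rewrite systems are
confluent, and commute with each other, if every critical pair is
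closed by a parallel step from its inner to its outer reduct. Whether
the direction of the closing step matters is a long-standing problem
of L\'evy. We show that it matters for commutation. We construct two
left-linear systems which do not commute although every critical pair
between them is closed by one parallel step in one of the two
directions. The systems have a finite signature and infinitely many
rules, and each is a renamed copy of the other. L\'evy's questions about
confluence remain open, but they cannot be answered by extending
Toyama's theorem to both directions.
\end{abstract}

\section{Introduction}

Confluence of a left-linear term rewrite system (TRS) can often be
read off its critical pairs even when the system does not terminate.
A critical pair consists of an outer and an inner reduct, which result
from contracting the outer and the inner one of two overlapping redexes.
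Huet~\cite{H80} proved that a left-linear TRS is confluent if the inner
reduct always rewrites to the outer reduct in one parallel step. This
criterion is a special case of a statement about two systems.
Toyama~\cite{T88} showed that two left-linear TRSs commute if the
critical pairs \emph{between} them satisfy Huet's condition, whatever
overlaps each system has with itself. The extension from parallel steps
to developments \cite{vO97} also has a version for commutation
\cite{AYT09}.

Much less is known when the closing step points the other way. In
Problem~13 of the RTA list of open problems \cite{DJK91}, L\'evy asks
whether a left-linear TRS is confluent if every critical pair is closed
(1)~by a parallel step from the outer to the inner reduct, (2)~by at
most one step in that direction, or (3)~by at most one step in either
direction. The closest results are due to Oyamaguchi and Ohta
\cite{OO97,OO04}, who give positive answers under restrictions on the
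positions of the closing steps. Further partial answers come from
critical-pair-closing systems \cite{OH14,HNOO19}. Criteria based on
parallel or simultaneous critical pairs \cite{G96,O98} allow longer
closing sequences but inspect more overlaps. All these results are
positive, and we know of no earlier counterexample for any version of
the problem that concerns first-order left-linear systems.

The hypotheses of Huet's theorem and of L\'evy's three questions have a
common weakening: every critical pair is closed by one parallel step,
in whichever direction. The aim of this paper is to decide whether this
condition implies commutation. A positive answer would extend Toyama's
theorem and settle all three questions at once. We show that the answer
is negative (Theorem~\ref{thm:main}). This does not settle L\'evy's
questions themselves. Our systems have overlaps with themselves which we
do not close, they are infinite, and we use both directions as well as
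parallel steps with more than one redex.

The construction exploits the fact that a rewrite system can punish the
early contraction of a redex, as in the following example.

\begin{example}
\label{exa:gate}
Consider the rules $G(x) \to P(x,x)$, $\alpha \to \beta$ and
$P(\beta,\alpha) \to \gamma$. The term $G(\alpha)$ rewrites to $\gamma$
but $G(\beta)$ does not. One copy of the argument of $G$ has to be
evaluated while the other one has to stay as it is. So $G$ acts as a
\emph{gate}: to reach $\gamma$, we must open it before we touch its
argument. Steps of a second TRS below $G$ simply pass through the gate.
\end{example}

Our two systems $\xR$ and $\xS$ are mirror images of each other. There
is a job which $\xR$ can finish and a job which $\xS$ can finish, and
the two jobs are connected by a rewrite step at the root. When a job
makes progress, closing the resulting critical pair requires a new root
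rule, in one direction or the other. Commutation fails provided
that these rules never connect two finished jobs. To achieve this, a root
rule covers one necessary redex of the first job by a variable and copies
it to many places in the second job. Contracting the redex makes the
second job longer in all these places, and gates prevent the new work
from being done in advance. The new work must in turn contain redexes
which lengthen the first job. We obtain this by self-reference, in the
spirit of Kleene's recursion theorem~\cite{K52}.

Section~\ref{sec:preliminaries} fixes terminology.
Section~\ref{sec:ingredients} introduces the rules which build and
evaluate jobs, and Section~\ref{sec:systems} adds the root rules. In
Section~\ref{sec:proof} we verify that all critical pairs are closed and
that commutation fails. Section~\ref{sec:conclusion} discusses what
remains open. The proofs of three technical lemmas are given in
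Appendix~\ref{app:proofs}.

\section{Preliminaries}
\label{sec:preliminaries}

We use the standard notions of first-order term rewriting \cite{BN98}.
A TRS is a possibly infinite set of rules $l \to r$ such that $l$ is not
a variable and every variable of $r$ occurs in $l$. It is
\emph{left-linear} if no variable occurs twice in a left-hand side. The
\emph{root} of a rule is the root symbol of its left-hand side. We write
$s \parR t$ if $t$ is obtained from $s$ by contracting zero or more
$\xR$-redexes at pairwise parallel positions. An $\xR$-\emph{reduct} of
$s$ is a term $t$ with $s \toR^* t$. Function symbols are applied to sets
of terms elementwise, and a term is identified with its singleton in
such expressions. For instance,
$f(s,X) = \{ f(s,t) \mid t \in X \}$.

\begin{definition}
Two \textup{TRSs} $\xR$ and $\xS$ \emph{commute} if
${\fromR^*} \cdot {\toS^*} \subseteq {\toS^*} \cdot {\fromR^*}$.
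\end{definition}

\begin{definition}
\label{def:closed}
Let $l \to r$ and $l' \to r'$ be variants of rules without common
variables, one from $\xR$ and one from $\xS$, in either order. Suppose
$\pi$ is a non-variable position of $l$ and $\sigma$ is a most general
unifier of $l|_\pi$ and $l'$. Then $l\sigma$ rewrites to $r\sigma$ by the
\emph{outer} rule $l \to r$, and to $l\sigma[r'\sigma]_\pi$ by the
\emph{inner} rule $l' \to r'$. These two steps form a
\emph{critical peak} $t \fromR \cdot \toS s$ between $\xR$ and $\xS$. The
peak is \emph{closed} if $t \parS s$ or $s \parR t$.
\end{definition}

The two terms $t$ and $s$ are the critical pair of the peak. For
$\xR = \xS$, commutation is confluence, and Definition~\ref{def:closed}
gives the condition discussed in the introduction.

\section{Ingredients of the Counterexample}
\label{sec:ingredients}

The \emph{plain} function symbols are the constants $a$, $g$, $k$, $n$,
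$z$, $o_1$, $o_2$, $o_3$, $o_4$, the unary symbols $j$, $L$, $H$, the
binary symbols $d$, $D$, $G$, $P$, and a symbol $T$ of arity $14$. For
every plain symbol $f$ the signature also contains a symbol $\ov{f}$ of
the same arity. The \emph{mirror image} $\ov{t}$ of a term $t$ is
obtained by exchanging every $f$ with $\ov{f}$ and keeping the
variables. Mirror images of rules and TRSs are defined in the same way. A
term is \emph{inner} if it contains neither $H$ nor $\ov{H}$. We use the
abbreviations
\[
p = P(g,g) \qquad q = D(k,P(g,g)) \qquad b = D(k,P(a,g))
\]
The rules for inner terms are listed in Figure~\ref{fig:rules}. We first
define the ground terms $c$, $e$ and $\tau_1,\dots,\tau_4$ which occur
there.

\begin{figure}[t]
\centering
\renewcommand{\arraystretch}{1.15}
\begin{tabular}{r@{~~}r@{~$\to$~}l@{\quad}l}
(C1) & $g$ & $j(a)$ \\
(C2) & $a$ & $d(b,b)$ \\
(C3) & $j(d(b,b))$ & $d(q,q)$ \\
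(C4) & $d(q,q)$ & $d(z,b)$ \\
(C5) & $d(x,b)$ & $d(b,x)$ \\
(C6) & $d(b,z)$ & \multicolumn{2}{@{}l}{$d(b,D(L(o_1),G(o_1,g)))$} \\
(C7) & $D(L(u),G(v,g))$ & $D(L(n),p)$ & if $u, v \in E$ \\
     & $D(k,G(u,g))$ & $D(L(n),p)$ & if $u \in E \setminus \{e\}$ \\
     & $D(L(u),p)$ & $D(L(n),p)$ & if $u \in E \setminus \{e\}$ \\
(C8) & $D(L(x),p)$ & $D(k,G(x,g))$ \\
(C9) & $G(n,g)$ & $G(c,g)$ \\
(C$(9{+}m)$) & $o_m$ & $\tau_m$ & for $1 \leq m \leq 4$ \\[2ex]
(E1) & $j(x)$ & $x$ \\
(E2) & $D(k,P(g,x))$ & $D(k,P(a,x))$ \\
(E3) & $z$ & $q$ \\
(E4) & $d(z,u)$ & $d(b,q)$ & if $u \in \xS(b)$ \\
(E5) & $D(L(u),G(v,x))$ & $D(k,P(x,x))$ &
  if $u, v \in \xS(o_1)$, $(u,v) \neq (e,e)$ \\
(E6) & $L(u)$ & $k$ & if $u \in \xS(e)$ \\
(E7) & $G(u,x)$ & $P(x,x)$ & if $u \in \xS(e)$ \\
(E8) & $n$ & $e$ \\
(E9) & $D(L(n),u)$ & $D(k,G(e,g))$ & if $u \in \xS(p)$
\end{tabular}
\caption{Construction rules (C) and evaluation rules (E). Here $x$ is a
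variable, and there is one rule for each admissible choice of the ground
terms $u$ and $v$.}
\label{fig:rules}
\end{figure}

For $1 \leq i \leq 13$, let $\ell_i \to r_i$ be the ground instance of
(C$i$) with $x = z$ in (C5), with $x = n$ in (C8), and with $u = v = e$
in the first line of (C7). Put $\ell^\circ = D(L(\ov{o}_2),G(\ov{o}_2,g))$
and
\begin{align*}
c &= T(\ov{\ell}_1,\dots,\ov{\ell}_6,\ov{\ell^\circ},
       \ov{\ell}_8,\dots,\ov{\ell}_{13},j(a)) \\
\tau_1 &= T(\ov{r}_1,\dots,\ov{r}_9,o_3,o_4,o_1,o_2,a) &
\tau_3 &= \ov{\tau}_1 \\
\tau_2 &= \ov{T}(r_1,\dots,r_9,o_1,o_2,o_3,o_4,\ov{a}) &
\tau_4 &= \ov{\tau}_2 \\
e &= T(\ov{r}_1,\dots,\ov{r}_{13},a)
\end{align*}
These definitions are not circular. The terms $\ell_i$ with $i \neq 7$
and $r_1,\dots,r_8$ are given explicitly. They determine, in this order,
$c$, $r_9$, the terms $r_{9+m} = \tau_m$, the term $e$, and finally
$\ell_7$.

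\begin{definition}
Let $\xR_0$ be the smallest \textup{TRS} which contains the evaluation
rules and the mirror images of the construction rules, and let
$\xS_0 = \ov{\xR}_0$. In the side conditions, $\xR(u)$ and $\xS(u)$
denote the sets of $\xR_0$-reducts and of $\xS_0$-reducts of a ground
inner term $u$, and $E = \xR(\ov{o}_2)$.
\end{definition}

The side conditions are monotone in $\xR_0$, and each is witnessed by a
finite rewrite sequence. So the smallest such TRS exists and consists
exactly of the listed rules whose side conditions hold. The rules of
$\xR_0$ with a plain root are the evaluation rules, and those of $\xS_0$
are the construction rules. No rule has root $T$ or $\ov{T}$. The rules
added in Section~\ref{sec:systems} do not apply to inner terms, so we
drop the subscript $0$ when rewriting inner terms.

Five $\xS$-steps lead from $o_1$ to $e$: one step to $\tau_1$, and one
step at each of its arguments $o_3$, $o_4$, $o_1$, $o_2$. In the same way
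$o_2 \toS^5 \ov{e}$. Taking mirror images gives $e \in E$. Hence
$\ell_i \toS r_i$ and $\ov{\ell}_i \toR \ov{r}_i$ for all
$1 \leq i \leq 13$. We also have $\ell^\circ \toS r_7$, and therefore
$c \parR e$.

The purpose of the construction rules is to build a gate which waits for
the mirror images of these very rules. We write
\begin{align*}
\shut(u,w) &= d(b,D(k,G(u,w))) \qquad\qquad
\open(u,w) = d(b,D(k,P(u,w))) \\
\cell(u,w) &= \shut(T(\ov{\ell}_1,\dots,\ov{\ell}_{13},u),w)
\end{align*}
The following sequence $v_0 \toS v_1 \toS \cdots \toS v_N$ with $N = 29$
is fixed for the rest of the paper:
\begin{align*}
v_0 &= j(a) & v_{15} &= d(b,D(L(e),G(e,g))) \\
v_1 &= j(d(b,b)) & v_{16} &= d(b,D(L(n),p)) \\
v_2 &= d(q,q) & v_{17} &= \shut(n,g) \\
v_3 &= d(z,b) & v_{18} &= \shut(c,g) \\
v_4 &= d(b,z) & v_{28} &= \cell(v_0,g) \\
v_5 &= d(b,D(L(o_1),G(o_1,g))) & v_{29} &= \cell(v_0,v_0)
\end{align*}
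The ten steps from $v_5$ to $v_{15}$ turn two copies of $o_1$ into $e$.
The ten steps from $v_{18}$ to $v_{28}$ turn the two copies of $o_2$ in
$\ov{\ell^\circ}$ into $\ov{e}$, which yields $\ov{\ell}_7$. For every
$i < N$ there are a context $V_i$ and an index $\kappa_i \leq 13$ such
that
\[
v_i = V_i[\ell_{\kappa_i}] \qquad\text{and}\qquad
v_{i+1} = V_i[r_{\kappa_i}]
\]

\begin{example}
The term $v_2$ has two parallel $\xR$-redexes and rewrites to $d(b,b)$ in
one parallel step. The term $v_4$ also rewrites to $d(b,b)$, but only by
the two consecutive steps $d(b,z) \toR d(b,q) \toR d(b,b)$. So (C4) and
(C5) turn parallel work into sequential work. Similarly, (C7) and (C8)
turn the parallel redexes $L(e)$ and $G(e,g)$ into $G(n,g)$, where the
gate has to wait for the step $n \toR e$. Rule (C9) replaces this step by
$14$ parallel steps.
\end{example}

Since $v_N$ contains two copies of $v_0$, the construction can be
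iterated. We define $t_0(v) = v$ and
$t_{h+1}(v) = \cell(t_h(v),t_h(v))$, and we put
\[
t_h = t_h(v_0) \qquad\text{and}\qquad w_i = t_N(v_i)
\]
Note that $t_h(v_N) = t_{h+1}$. In particular $w_0 = t_N$ and
$w_N = \cell(t_N,t_N)$. From $g \toS v_0$ we obtain
$t_h(v_i) \in \xS(g)$ for all $h$ and $i$, by induction on $h$.

The next lemma describes the reducts under $\xS$. It uses the sets
$Z = Z_1 \cup \dots \cup Z_4$ and $Y_1,\dots,Y_6$ given by
\begin{align*}
Z_1 &= D(L(\xS(o_1)),G(\xS(o_1),\xS(g))) & Y_1 &= \{g\} &
  Y_4 &= d(z,\xS(b)) \\
Z_2 &= D(L(n),\xS(p)) & Y_2 &= j(\xS(a)) & Y_5 &= d(\xS(b),z) \\
Z_3 &= D(k,G(n,\xS(g))) & Y_3 &= d(\xS(q),\xS(q)) & Y_6 &= d(\xS(b),Z) \\
Z_4 &= D(k,G(\xS(c),\xS(g)))
\end{align*}

\begin{lemma}
\label{lem:shapes}
The following statements hold:
\begin{enumerate}[(i)]
\item
We have $g \notin \xS(a)$ and $a \notin \xS(g)$. Every term in $E$ is
$\ov{o}_2$ or has the form $T(\dots,a)$. Every term in $\xS(o_1)$ is
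$o_1$ or has root $T$. Every term in $\xS(c)$ has the form $T(\dots,w)$
with $w \neq a$.
\item
We have $\xS(p) = P(\xS(g),\xS(g))$, $\xS(q) = D(k,\xS(p))$ and
$\xS(b) = D(k,P(\xS(a),\xS(g)))$. Moreover
$\xS(a) \subseteq \{a\} \cup d(\xS(b),\xS(b))$, and only \textup{(C5)}
applies at the root of a term in $d(\xS(b),\xS(b))$.
\item
An $\xS$-step from a term in $Z_i$ leads to $Z_{i+1}$ if it is applied at
one of the displayed symbols $D$ and $G$, and stays in $Z_i$ otherwise.
There is no step of the first kind if $i = 4$.
\item
An $\xS$-step from a term in $Y_i$ leads to $Y_{i+1}$ if it is a root
step, and stays in $Y_i$ otherwise. There is no root step if $i = 6$.
Hence $\xS(g) \subseteq Y_1 \cup \dots \cup Y_6$.
\end{enumerate}
\end{lemma}

The terms in $\xS(a)$ are the finished jobs. The terms in $\xS(g)$ are
jobs which may have grown, and which are still acceptable as the
unevaluated copy behind an open gate.

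\begin{definition}
A ground inner term is \emph{dead} if it has no $\xR$-reduct in $\xS(a)$,
and \emph{spoiled} if it has no $\xR$-reduct in $\xS(g)$.
\end{definition}

Both properties are preserved by $\xR$-steps. The second part of the
following lemma says that starting to evaluate one of our jobs can never
be concealed.

\begin{lemma}
\label{lem:tight}
The following statements hold:
\begin{enumerate}[(i)]
\item
$\xS(o_1) \cap E = \{e\}$.
\item
For all $h \geq 0$ and $0 \leq i \leq N$, every $\xR$-reduct of
$t_h(v_i)$ other than $t_h(v_i)$ itself is spoiled.
\end{enumerate}
\end{lemma}

\section{The Rewrite Systems}
\label{sec:systems}

We first describe the places where a job is being evaluated.

\begin{definition}
\emph{Evaluation contexts} are given by the grammar
\[
C ::= \square \mid \open(C,w) \mid \shut(T(u_1,\dots,u_{13},C),w)
\]
where $w$ and the $u_i$ are arbitrary ground inner terms. We call them the
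\emph{side terms} of the context.
\end{definition}

Evaluation contexts are closed under composition and under rewriting of
side terms. The next lemma is the counterpart of Example~\ref{exa:gate}.

\begin{lemma}
\label{lem:gates}
Let $C$ be an evaluation context and let $u$ and $w$ be ground inner
terms.
\begin{enumerate}[(i)]
\item
$C[\shut(u,w)] \notin \xS(a)$.
\item
An $\xR$-step from $C[\shut(u,w)]$ takes place inside $u$, inside $w$ or
inside a side term of $C$, or it applies \textup{(E7)} to $G(u,w)$ and
yields $C[\open(w,w)]$.
\item
If $w$ is spoiled then $C[\shut(u,w)]$ and $C[\open(u,w)]$ are dead.
\end{enumerate}
\end{lemma}

For $0 \leq m \leq N$ and an inner term $w$, let $Q_m(w)$ be the set of
all terms
\[
C[\shut(T(u_1,\dots,u_{13},C'[t_{N-m}]),w)]
\]
where $C$ and $C'$ are evaluation contexts and the $u_i$ are ground inner
terms. We think of a term in $Q_m(w_i)$ as a job in \emph{state} $(m,i)$.
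It has opened $m$ of the $N$ gates on the rightmost branch of a copy of
$t_N$. Meanwhile its reserve, which waits behind the outer gate, has grown
from $w_0$ to $w_i$. The two jobs move alternately according to the
following schedule, in which the first state belongs to the job that moves
next.

\begin{definition}
The \emph{turns} are the following pairs of states:
\begin{alignat*}{2}
&((m,m),(m,m)) &\qquad& \text{for $0 \leq m \leq N$} \\
&((m,m+1),(m+1,m)) && \text{for $0 \leq m < N$} \\
&((N,N),(0,0))
\end{alignat*}
\end{definition}

Inspecting the three cases shows that every turn $((m,i),(m',i'))$ has the
following properties:
\begin{enumerate}[(T1)]
\item
If $m < N$ then $i' = m$, and $((m',m+1),(m+1,i))$ is a turn.
\item
If $m = N$ then $i = N$, and $((m',i'),(0,0))$ is a turn.
\end{enumerate}

\begin{definition}
\label{def:systems}
The \emph{switch rules} are all rules $H(s) \to \ov{H}(\ov{t})$ of the
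following three kinds. Here $C$ and $C'$ range over evaluation contexts,
and $u$ and the $u_i$ range over ground inner terms.
\begin{enumerate}[(S1)]
\item
The term $s$ is dead and $t$ is a ground inner term.
\item
There is a turn $((m,i),(m',m))$ with $m < N$ such that
$t \in Q_{m'}(t_N(V_m[x]))$ and
\[
s = C[\shut(T(u_1,\dots,u_{13},C'[\shut(U,w')]),w)]
\]
where $w \in \xR(w_i)$, $w' \in \xR(t_{N-m-1})$, and $U$ is an inner term
with root $T$ whose $\kappa_m$-th argument is the variable $x$ and whose
other arguments are ground.
\item
There is a turn $((N,N),(m',i'))$ such that $t \in Q_{m'}(w_{i'})$ and
$s = C[\shut(u,w)]$ with $w \in \xR(w_N)$.
\end{enumerate}
The \textup{TRS} $\xS$ consists of $\xS_0$ and the switch rules, and
$\xR = \ov{\xS}$.
\end{definition}

Both systems are left-linear, since no left-hand side has more than one
variable occurrence.

\section{Correctness Proof}
\label{sec:proof}

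Taking mirror images exchanges $\xR$ and $\xS$ and maps closed critical
peaks to closed critical peaks. So it suffices to consider peaks whose
outer rule has a plain root. We begin with the rules for inner terms.

\begin{lemma}
\label{lem:inner}
Every critical peak between $\xR_0$ and $\xS_0$ is closed.
\end{lemma}

\begin{proof}
Let $t \fromR \cdot \toS s$ be a critical peak whose outer rule is a
construction rule or an evaluation rule. By Lemma~\ref{lem:shapes}(i), the
constant $n$ belongs neither to $E$ nor to $\xS(o_1) \supseteq \xS(e)$.

\smallskip\noindent
\emph{Overlaps at the root.}
Rules (C7) and (E5) do not overlap, by Lemma~\ref{lem:tight}(i). The remark
about $n$ excludes overlaps of (C7) with (E9) and of (C9) with (E7). Apart
from clashes of function symbols, three cases remain:
\begin{itemize}
\item
For (C3) and (E1) we have $s = d(q,q) \parR d(b,b) = t$ by (E2).
\item
For (C5) and (E4) we have $s = d(b,z) \toR d(b,q) = t$ by (E3).
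\item
For (C8) and (E9) we have $s = D(k,G(n,g)) \toR D(k,G(e,g)) = t$ by (E8).
\end{itemize}

\noindent
\emph{An evaluation rule is overlapped below its root.}
In (E2) the inner rule is (C1), and
$s = D(k,P(j(a),x)) \toR D(k,P(a,x)) = t$ by (E1). Rule (C9) does not
apply at the symbol $G$ displayed in (E5), as $v \neq n$. So in all other
cases the $\xS$-step takes place inside $u$ or $v$ in one of (E4)--(E7)
and (E9). The sets in the side conditions are closed under $\xS$-steps.
Hence $s \to t$ is again an evaluation rule, except when the outer rule is
(E5) and $s = D(L(e),G(e,x))$. In that case $s \parR D(k,P(x,x)) = t$ by
(E6) and (E7).

\smallskip\noindent
\emph{A construction rule is overlapped below its root.}
The terms $b$, $p$ and $d(b,b)$ are $\xR$-normal forms. This leaves the
following outer rules:
\begin{itemize}
\item
In (C4) the inner rule is (E2) and $s = d(z,b)$. Either $t = d(b,q)$ or
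$t = d(q,b)$, and $s \toR t$ by (E4) or (E3), respectively.
\item
In (C6) the inner rule is (E3). We have
$s = d(b,D(L(o_1),G(o_1,g))) \toR d(b,q) = t$ by (E5).
\item
In (C7) we have $s = D(L(n),p)$. An $\xR$-step inside $u$ or $v$ stays in
$E$. Otherwise the inner rule is (E6) or (E7), and it erases a term which
is $e$ by Lemma~\ref{lem:tight}(i). So there are three possibilities. If
$t$ is a left-hand side of (C7) then $t \toS s$. If $t = D(k,G(e,g))$ then
$s \toR t$ by (E9). If $t = D(L(e),p)$ then $s \toR t$ by (E8).
\item
In (C8) the inner rule is (E6), which instantiates $x$ by some
$u \in \xS(e)$. We have $s = D(k,G(u,g)) \toR D(k,p) = t$ by (E7).
\item
In (C9) the inner rule is (E8), and $s = G(c,g) \parR G(e,g) = t$. \qed
\end{itemize}
\end{proof}

The next lemma shows that the switch rules connect all jobs whose states
form a turn.

\begin{lemma}
\label{lem:switch}
Let $s$ and $t$ be ground inner terms. Suppose that $s$ is dead, or that
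$s \in Q_m(w_i)$ and $t \in Q_{m'}(w_{i'})$ for a turn $((m,i),(m',i'))$.
Then $H(s) \toS \ov{H}(\ov{t})$ and $\ov{H}(\ov{s}) \toR H(t)$.
\end{lemma}

\begin{proof}
The second step is the mirror image of the first. If $s$ is dead we use
(S1). If $m = N$ we use (S3) and (T2). Let $m < N$. Then $i' = m$ by (T1),
so $w_{i'} = t_N(V_m[\ell_{\kappa_m}])$. Moreover
$t_{N-m} = \cell(t_{N-m-1},t_{N-m-1})$, and the $\kappa_m$-th argument of
its topmost symbol $T$ is $\ov{\ell}_{\kappa_m}$. Hence the step is an
instance of a rule of kind (S2) under the substitution
$\{x \mapsto \ov{\ell}_{\kappa_m}\}$. \qed
\end{proof}

\begin{lemma}
\label{lem:top}
Every critical peak between $\xR$ and $\xS$ which involves a switch rule
or the mirror image of a switch rule is closed.
\end{lemma}

\begin{proof}
The symbol $H$ occurs in left-hand sides only as the root of switch rules,
and $\ov{H}$ only as the root of their mirror images. By symmetry we may
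therefore assume that the outer rule is a switch rule
$H(s) \to \ov{H}(\ov{t})$ and that the inner rule belongs to $\xR_0$. Let
$\sigma$ be the unifier and let $H(s')$ be the inner reduct.

If the rule is of kind (S1) then $s'$ is dead, so
$H(s') \toS \ov{H}(\ov{t})$.

Suppose it is of kind (S2). We apply Lemma~\ref{lem:gates}(ii) to the
subterm $\shut(U,w')$ in a ground instance of $s\sigma$. No rule has root
$T$, and the overlap is at a non-variable position of $s$. So there are two
cases. In the first case the step takes place inside one of the ground
parts of $s$, namely $w$, $w'$, some $u_i$, a side term of $C$ or $C'$, or
a ground argument of $U$. Then $x$ is not instantiated and
$H(s') \to \ov{H}(\ov{t})$ is again a rule of kind (S2). In the second case
(E7) is applied to $G(U,w')$. Then $x\sigma \in \xS(\ov{r}_{\kappa_m})$
and
\[
s' = C[\shut(T(u_1,\dots,u_{13},C'[\open(w',w')]),w)]
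\]
Let $v$ be the mirror image of $x\sigma$, so $v \in \xR(r_{\kappa_m})$.
The outer reduct is $\ov{H}(\ov{t'})$, where
$t' = t\{x \mapsto v\} \in Q_{m'}(t_N(V_m[v]))$. We distinguish three
subcases.
\begin{itemize}
\item
Suppose $w \neq w_i$ or $w' \neq t_{N-m-1}$. Then $w$ or $w'$ is spoiled
by Lemma~\ref{lem:tight}(ii), so $s'$ is dead by
Lemma~\ref{lem:gates}(iii). Lemma~\ref{lem:switch} gives
$H(s') \toS \ov{H}(\ov{t'})$.
\item
Suppose $v \neq r_{\kappa_m}$. Then $t_N(V_m[v])$ is an $\xR$-reduct of
$w_{m+1}$ different from $w_{m+1}$. By the same two lemmas it is spoiled
and $t'$ is dead. Lemma~\ref{lem:switch} gives
$\ov{H}(\ov{t'}) \toR H(s')$.
\item
Otherwise $t' \in Q_{m'}(w_{m+1})$ and $s' \in Q_{m+1}(w_i)$. By (T1) and
Lemma~\ref{lem:switch} we have $\ov{H}(\ov{t'}) \toR H(s')$.
\end{itemize}

Finally, suppose the rule is of kind (S3). By Lemma~\ref{lem:gates}(ii),
either $H(s') \to \ov{H}(\ov{t})$ is again a rule of kind (S3), or
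$s' = C[\open(w,w)]$. Consider the latter case. If $w \neq w_N$ then $s'$
is dead as before, and $H(s') \toS \ov{H}(\ov{t})$. If
$w = w_N = \cell(t_N,t_N)$ then $s' \in Q_0(w_0)$, where the outer
evaluation context is $C[\open(\square,w)]$. By (T2) and
Lemma~\ref{lem:switch} we have $\ov{H}(\ov{t}) \toR H(s')$. \qed
\end{proof}

\begin{theorem}
\label{thm:main}
There are left-linear \textup{TRSs} $\xR$ and $\xS$ over a finite
signature such that $t \parS s$ or $s \parR t$ holds for every critical
peak $t \fromR \cdot \toS s$ between them, but $\xR$ and $\xS$ do not
commute.
\end{theorem}

\begin{proof}
Take the systems of Definition~\ref{def:systems}. Their critical peaks are
closed by Lemmas~\ref{lem:inner} and~\ref{lem:top}.

We show by induction on $h$ that $t_h$ has an $\xR$-reduct in $\xS(a)$.
We have $t_0 = j(a) \toR a$. If $t_h \toR^* u \in \xS(a)$ then
$T(\ov{r}_1,\dots,\ov{r}_{13},u) \in \xS(e)$, and hence
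\[
t_{h+1} \toR^* \shut(T(\ov{r}_1,\dots,\ov{r}_{13},u),t_h)
\toR \open(t_h,t_h) \toR^* \open(u,t_h)
\]
The last term is an $\xS$-reduct of $d(b,b)$ because $u \in \xS(a)$ and
$t_h \in \xS(g)$. So it belongs to $\xS(a)$.

Now let $u \in \xS(a)$ be an $\xR$-reduct of $t_{N+1}$. We have
$t_{N+1} \in Q_0(w_0)$, and $((0,0),(0,0))$ is a turn. Thus
Lemma~\ref{lem:switch} and symmetry yield
\[
H(u) \fromR^* H(t_{N+1}) \toS \ov{H}(\ov{t_{N+1}}) \toS^* \ov{H}(\ov{u})
\]
No switch rule applies to a term $H(u')$ with $u' \in \xS(a)$. For (S1)
this holds because $u'$ is not dead, and for (S2) and (S3) it follows from
Lemma~\ref{lem:gates}(i). Hence every $\xS$-reduct of $H(u)$ has root $H$.
By symmetry, every $\xR$-reduct of $\ov{H}(\ov{u})$ has root $\ov{H}$. So
there is no term $w$ with $H(u) \toS^* w \fromR^* \ov{H}(\ov{u})$. \qed
\end{proof}

\section{Conclusion}
\label{sec:conclusion}

We have shown that Toyama's commutation theorem fails when each critical
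pair may be closed by a parallel step in either direction. It fails already
on ground terms, and for two systems which differ only by a renaming of
function symbols. This has a consequence for L\'evy's problem. An argument
which completes a peak by repeatedly resolving a step of one leg against a
step of the other leg, using only commutation of non-overlapping steps and
the given closing steps, proves commutation whenever it succeeds. So no
such argument can show that parallel closedness in either direction implies
confluence.

Several questions remain. Most of our critical peaks are closed by a single
step, but we do not know how to avoid the parallel step $c \parR e$, which
supplies a new gate with all the redexes it has to wait for. Hence the
commutation versions of L\'evy's three individual questions are still open.
We also do not know whether there is a counterexample with finitely many
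rules. Finally, our gates work because (E7) reads terms which contain
$\xR$-redexes, and nothing forces us to close these overlaps of $\xR$ with
itself. For confluence they would have to be closed. A positive solution of
L\'evy's problem could exploit this, whereas a counterexample would need a
different way of protecting work from early evaluation.

\appendix

\section{Remaining Proofs}
\label{app:proofs}

\begin{proof}[of Lemma~\ref{lem:shapes}]
The only $\xS$-rules with a plain root are the construction rules. None of
them has root $k$, $n$, $z$, $L$, $P$ or $T$.
\begin{enumerate}[(i)]
\item
Terms in $\xS(a)$ have root $a$ or $d$, and terms in $\xS(g)$ have root
$g$, $j$ or $d$. The only $\xR$-step from $\ov{o}_2$ yields
$\ov{\tau}_2$, which has the form $T(\dots,a)$, and $a$ is an
$\xR$-normal form. The only $\xS$-step from $o_1$ yields $\tau_1$. The last
argument of a term in $\xS(c)$ belongs to $\xS(j(a)) \subseteq \xS(g)$.
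\item
No construction rule applies at the root of a term of the form
$D(k,P(\cdot,\cdot))$, which gives the equalities. Together with (i) they
imply $q \notin \xS(b)$ and $b \notin \xS(q)$. So neither (C4) nor (C6)
applies at the root of a term in $d(\xS(b),\xS(b))$, and this set is closed
under (C5).
\item
By (i), $n \notin E \cup \xS(o_1) \cup \xS(c)$ and
$E \cap \xS(c) = \varnothing$. So the only rule which can apply at a
displayed symbol is (C7) in $Z_1$, (C8) in $Z_2$, and (C9) in $Z_3$, and
none applies in $Z_4$. The results lie in $Z_2$, $Z_3$ and $Z_4$,
respectively.
\item
We have $b \notin \xS(q)$, and $Z$ contains none of $b$, $q$, $z$. So the
only rule which can apply at the root is (C1) in $Y_1$, (C3) in $Y_2$, (C4)
in $Y_3$, (C5) in $Y_4$, and (C6) in $Y_5$, and none applies in $Y_6$. The
results lie in the next set. Steps below the root stay in the same set,
where we use (iii) for $Y_6$. \qed
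\end{enumerate}
\end{proof}

For the proof of Lemma~\ref{lem:tight} we need some terminology. A ground
inner term $u$ is \emph{$\xR$-tight in} a set $X$ if
$u \toR^* u' \toR^* u'' \in X$ implies $u' = u$. It is \emph{$\xR$-acyclic}
if it is $\xR$-tight in $\{u\}$. The same notions are used for $\xS$. We
call $u$ \emph{separated} if it is $\xR$-tight in $\xS(u)$ and $\xS$-tight
in $\xR(u)$. In that case $\xR(u) \cap \xS(u) = \{u\}$. The following facts
are immediate from the definitions:
\begin{enumerate}[(F1)]
\item
Mirror images and subterms of separated terms are separated. A term with
root $T$ or $\ov{T}$ is separated if all its arguments are.
\item
If $u$ is $\xR$-tight in $\xS(u)$ and $\xS$-acyclic then $u$ is separated.
The same holds with $\xR$ and $\xS$ exchanged.
\end{enumerate}

\begin{proof}[of Lemma~\ref{lem:tight}]
Part (ii) says that $t_h(v_i)$ is $\xR$-tight in $\xS(g)$. We proceed in
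six steps and use Lemma~\ref{lem:shapes} throughout.

\smallskip\noindent
\emph{Step 1. The terms $v_0,\dots,v_4$ are $\xR$-tight in $\xS(g)$.}
Every $\xR$-step from one of these terms leads into the set
$\{a, d(b,q), d(q,b), d(b,b)\}$. This set is closed under $\xR$-steps. It
is disjoint from $Y_1,\dots,Y_6$ because $b \notin \xS(q)$ and
$b, q \notin Z \cup \{z\}$.

\smallskip\noindent
\emph{Step 2. The term $d(b,s)$ is $\xR$-tight in $\xS(g)$ in each of the
following cases:}
\begin{enumerate}[(a)]
\item
$s = D(L(u),G(v,g))$, where each of $u$ and $v$ is $o_1$ or has the form
$T(\dots,a)$, and both are $\xR$-tight in $\xS(o_1)$;
\item
$s = D(L(n),p)$ or $s = D(k,G(n,g))$;
\item
$s = D(k,G(u,w))$, where $u$ has root $T$ and is $\xR$-tight in $\xS(c)$,
and $w$ is $\xR$-tight in $\xS(g)$.
\end{enumerate}
All $\xR$-reducts of $d(b,s)$ have the form $d(b,s')$ where $s'$ has root
$D$. If such a term belongs to $\xS(g)$ then $s' \in Z$. So it suffices to
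show that $s$ is $\xR$-tight in $Z$. Let $M$ be the set of all ground terms
of one of the forms
\[
D(k,P(\cdot,\cdot)) \qquad D(L(u'),P(\cdot,\cdot)) \qquad
D(k,G(u',\cdot))
\]
where $u'$ is $o_1$ or has the form $T(\dots,a)$. The only rules which can
apply at the displayed symbols are (E2), (E6) and (E7), and $o_1$ and $a$
are $\xR$-normal forms. So $M$ is closed under $\xR$-steps. It is disjoint
from $Z$ because $u' \neq n$ and $u' \notin \xS(c)$. In case (b) every
$\xR$-step from $s$ leads into $M$. In cases (a) and (c), consider an
$\xR$-sequence from $s$. Its first step at one of the symbols displayed in
$s$, if there is one, uses (E5), (E6) or (E7) and leads into $M$. Hence a
sequence which ends in $Z$ takes place inside $u$, $v$ and $w$. It ends in
$Z_1$ in case (a) and in $Z_4$ in case (c). By the tightness assumptions,
none of its steps changes the term.

\smallskip\noindent
\emph{Step 3. Let each of $u$ and $v$ be $\ov{o}_2$ or have root $T$, and
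let both be $\xS$-tight in $E$. Then $D(L(u),G(v,g))$ is $\xS$-tight in
$\xR(\ell^\circ)$.}
The set
\[
K = \{b\} \cup D(\{k\} \cup L(E), \{p\} \cup G(E,g))
\]
contains $\ell^\circ$ and is closed under $\xR$-steps, so it includes
$\xR(\ell^\circ)$. It is disjoint from $Z_2 \cup Z_3 \cup Z_4$. In an
$\xS$-sequence from $D(L(u),G(v,g))$, the term $v$ never becomes $n$. So
the first step at one of the displayed symbols $D$ and $G$ uses (C7), and
from then on the sequence stays in $Z_2 \cup Z_3 \cup Z_4$. Hence a
sequence which ends in $K$ splits into sequences from $u$, $v$ and $g$
which end in $E$, $E$ and $\{g\}$. None of their steps changes the term.

\smallskip\noindent
\emph{Step 4. The terms $\ell_i$ with $i \neq 7$, the term $\ell^\circ$,
and all $r_i$ are separated.}
The constants $a$, $g$ and $o_m$ are $\xS$-acyclic since their root symbol
never returns after a step. They are $\xR$-normal forms and hence
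separated. It follows that $p$, $q$ and $b$ are $\xS$-acyclic. So is
$d(b,b)$, because root steps only exchange the two arguments.

The terms $v_0,\dots,v_5$, $v_{16}$ and $v_{17}$ are $\xR$-tight in
$\xS(g)$ by Steps 1 and 2. None of them belongs to two of the sets $Y_i$,
and the sets $Z_i$ are pairwise disjoint. By
Lemma~\ref{lem:shapes}(iii,iv), an $\xS$-cycle through one of them
therefore splits into cycles through the terms of the previous paragraph.
So they are separated by (F2). Their subterms include
$\ell_1,\dots,\ell_6$, $\ell_8$, $\ell_9$ and $r_1,\dots,r_8$.

The constant $\ov{o}_2$ is an $\xS$-normal form, so $\ell^\circ$ is
$\xS$-tight in $\xR(\ell^\circ)$ by Step 3. It is also $\xR$-acyclic:
$\ov{o}_2$ is $\xR$-acyclic, and within $K$ the displayed symbols $L$ and
$G$ never return once they are removed. Hence $\ell^\circ$ is separated,
and so is $c$ by (F1). Now Step 2(c) shows that $v_{18}$ is $\xR$-tight in
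$\xS(g)$. All $\xS$-steps from $v_{18}$ and its reducts take place inside
the reducts of $b$, $c$ and $g$, so $v_{18}$ is $\xS$-acyclic. Thus
$v_{18}$ and its subterm $r_9$ are separated. Finally,
$\tau_1,\dots,\tau_4$ are separated by (F1).

\smallskip\noindent
\emph{Step 5. Part (i) holds.}
We know that $e \in \xS(o_1) \cap E$. Any term in this intersection has
root $T$ and so belongs to $\xS(\tau_1) \cap \xR(\ov{\tau}_2)$. For
$i \leq 9$ its $i$-th argument lies in
$\xS(\ov{r}_i) \cap \xR(\ov{r}_i) = \{\ov{r}_i\}$. Its argument number
$9+m$ lies in $\xS(o_{m'}) \cap \xR(\ov{o}_m)$, where $m'$ is the index
with $\tau_{m'} = \ov{\tau}_m$. It is neither of the two constants, so it
lies in $\xS(\ov{\tau}_m) \cap \xR(\ov{\tau}_m) = \{\ov{r}_{9+m}\}$. Its
last argument is $a$. Hence the term is $e$.

\smallskip\noindent
\emph{Step 6. Part (ii) holds.}
For $i \in \{1,2\}$, call a term an \emph{$i$-stage} if it is $o_i$ or is
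obtained from $\tau_i$ by replacing some of its arguments $o_m$ with
$\tau_m$. Every $i$-stage is $\xR$-tight in $\xS(o_i)$. This is clear for
the $\xR$-normal form $o_i$. For the other stages we argue argumentwise.
The arguments of $\tau_i$ are separated by Step 4, and $\tau_m$ is
$\xR$-tight in $\xS(o_m) = \{o_m\} \cup \xS(\tau_m)$ because it is
separated and keeps its root symbol.

The terms $v_5,\dots,v_{15}$ fall under Step 2(a), with $1$-stages $u$ and
$v$. The terms $v_0,\dots,v_4$, $v_{16}$ and $v_{17}$ are covered by Steps
1 and 2(b). Each of the remaining terms $t_h(v_i)$ has the form
\[
\shut(T(\ov{\ell}_1,\dots,\ov{\ell}_6,
\ov{D}(\ov{L}(u),\ov{G}(v,\ov{g})),
\ov{\ell}_8,\dots,\ov{\ell}_{13},w'),w)
\]
where $u$ and $v$ are $2$-stages. If $h = 0$ then $w'$ and $w$ belong to
$\{g,v_0\}$, and otherwise both are $t_{h-1}(v_i)$. By induction on $h$
they are $\xR$-tight in $\xS(g)$, which includes $\xS(j(a))$. The seventh
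argument of $T$ is $\xR$-tight in $\xS(\ov{\ell^\circ})$ by the mirror
image of Step 3. The arguments $\ov{\ell}_i$ are separated by Step 4. So
the subterm with root $T$ is $\xR$-tight in $\xS(c)$, and Step 2(c)
applies. \qed
\end{proof}

\begin{proof}[of Lemma~\ref{lem:gates}]
By Lemma~\ref{lem:shapes}(ii), no term $\shut(u,w)$ belongs to $\xS(a)$,
and $\open(u,w) \in \xS(a)$ implies $u \in \xS(a)$ and $w \in \xS(g)$. Let
$s$ be a term $\shut(u,w)$, or a term $\open(u,w)$ in which $w$ is spoiled.
By induction on $C'$, we have $C'[s] \notin \xS(a)$ for every evaluation
context $C'$. This proves (i).

The only $\xR$-rules with a plain root are the evaluation rules, and none
of them has root $P$ or $T$. Those with root $d$ need the first argument
$z$. Those with root $D$ need a first argument with root $L$ or a second
argument of the form $P(g,\cdot)$. Those with root $G$ need a first
argument in $\xS(e)$, whose last argument then belongs to $\xS(a)$. Every
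term $C'[s]$ has root $d$ and lies outside $\xS(a)$. Hence no rule applies
to $C[s]$ at a position strictly above the hole. Within $s$ but outside $u$
and $w$, the only possible steps are $\shut(u,w) \toR \open(w,w)$ by (E7)
and $\open(g,w) \toR \open(a,w)$ by (E2). This proves (ii).

It also shows that the set of all terms $C[\shut(u,w)]$ and
$C[\open(u,w)]$ with spoiled $w$ is closed under $\xR$-steps. As this set
is disjoint from $\xS(a)$, its elements are dead. This proves (iii). \qed
\end{proof}

\end{document}
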